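# The capacity and durability of large unreliable storage networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $N$ servers stores data. Servers fail at random and restart empty, and repair traffic is limited. We determine how much data can be kept, optimizing over all codes and adaptive repair policies. Let $\alpha$ be the memory of a server and $\rho$ its repair bandwidth per mean lifetime. The capacity per server is $\rho\ln(1+\alpha/\rho)$ with a central repairer, and $\int_0^1\min(\alpha,\rho x)\,dx$ when servers repair one another. Above capacity, data is lost in bounded time. At a small distance $\varepsilon$ below capacity, the optimal durability is $\exp\{(1+o(1))N\varepsilon^2/(2V)\}$, with $V$ explicit in both models. We also show that, for every finite $N$, regenerating codes are optimal among all peer repair protocols under an average traffic constraint.

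## 1. The problem and previous results

Sun, Feuillet and Robert [1] consider $N$ servers with failure rate $\mu$ and repair bandwidth $\lambda$. They ask for a policy that maximizes both the number $\beta$ of files per server and the time until files are lost. Three lines of work address this question.

**Duplication.** In the simplified model of [1, 2], copies are lost independently and bandwidth is pooled. With at most $d$ copies per file and $\lambda>d\mu\beta$, the durability is of order $N^{d-1}$. Aghajani, Robert and Sun [3] restore whole-server failures and per-server bandwidth, and find decay in time $O(1)$. These papers analyze particular policies.

**Regenerating codes.** Dimakis et al. [4] and Wu [5] found the tradeoff between storage and traffic when each failed server is rebuilt before the next failure, by equal downloads from its helpers. Later work allows helper selection [6], and Poisson failures with variable downloads [7]. As Luby points out [8], the bound of [4] does not apply to general repair, which may be lazy or proactive and may move data between healthy servers.

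**General repair.** Luby [8] posed the capacity problem for an arbitrary central repairer. In the notation below, his converse and the algorithms of Luby and Richardson [9] give the capacity as
$$\alpha-(1+o(1))\,\frac{\alpha^2}{2\rho}\qquad\text{as }\rho/\alpha\to\infty .$$
This is the limit of vanishing storage overhead.

To my knowledge, neither the capacity at a fixed ratio $\rho/\alpha$ nor the optimal durability was known for general repair. We determine the capacity at every ratio, and the optimal durability exponent to leading order near capacity. We do this both for Luby's architecture and for the server-to-server architecture of [1, 3].

## 2. Model and results

Time is measured in mean lifetimes, so $\rho=\lambda/\mu$ and the servers fail at the points of independent Poisson processes of rate 1. A file has $L$ bits. Each server has a memory of $\alpha L$ bits (an integer), reset to zero at each failure. The data $X$ consists of $B=\lfloor\beta N\rfloor L$ uniform bits.

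The *environment* $\omega$ consists of the failure times and an independent random seed. It is independent of $X$. The seed and the past failures are known to everyone. The initial memories are arbitrary functions of $X$ and the seed. There are two repair models.

* **Peer repair.** A server sends a function of its memory to another server, which updates its memory arbitrarily using the message. Local updates are free. The times, endpoints, lengths and functions may depend in any way on the seed and the past failures, but not on $X$. *Traffic* is the number of bits sent.

* **Central repair** [8]. A repairer has $w$ bits of reliable memory. It can read any function of a server's memory, and can apply any map to a server's memory. Its actions, including the time and length of each read, are determined by the time, its memory, the seed and the past failures. As in [8], *traffic* is the number of bits read. We call the server being read the sender.

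Operations are instantaneous and finitely many occur in bounded time. Operations at a failure instant take place after the failure. The bandwidth constraint is:
$$\text{the traffic in every interval of length }t\text{ is at most }(\rho Nt+1)L.\tag{1}$$

At time $T$ a decoder sees all memories, the seed and the past failures, and outputs $\hat X$. Let $p_N(T)$ be the supremum of $\mathbb P(\hat X=X)$ over protocols satisfying (1). It is nonincreasing in $\beta$. It is also nonincreasing in $T$, since a decoder can simulate the future. The **optimal durability** is
$$T_N(\beta)=\sup\{T:p_N(T)\ge 1/2\}.$$

We fix $\alpha,\rho>0$ and let $N\to\infty$, with $L/N^2\to\infty$ and $N^2+\sqrt L\le w=o(NL)$. Put $u=\min(1,\alpha/\rho)$ and define $C$ and $V$ as follows.

| Model | $C$ | $V$ |
|---|---|---|
| central | $\rho\ln(1+\alpha/\rho)$ | $\dfrac{\alpha^3\rho}{2(\alpha+\rho)^2}$ |
| peer | $\int_0^1\min(\alpha,\rho x)\,dx=\alpha(1-u)+\rho u^2/2$ | $\rho^2\int_0^u x^2(1-x)\,dx$ |

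**Theorem 1 (capacity).** In each model the following hold.

(a) If $\beta<C$, then $p_N(e^{cN})\to1$ for some $c>0$.

(b) If $\beta>C$, there is a constant $A$ such that, for all large $N$, all $T>0$ and every protocol, whether or not it satisfies (1),
$$\mathbb P\big(\hat X=X\text{ and the traffic in }[0,T]\text{ is at most }(\rho NT+1)L\big)\le A/T+2^{-N}.$$
In particular $T_N(\beta)=O(1)$.

In (a), the central protocol uses only Reed–Solomon codes and plain reads and writes. The peer protocol needs no pooling of bandwidth: each server sends at most $(\rho t+1/N)L$ bits in any interval of length $t$.

**Theorem 2 (durability).** In each model, as $\varepsilon\downarrow0$, both the lower and the upper limit over $N$ of $N^{-1}\ln T_N(C-\varepsilon)$ equal
$$(1+o(1))\,\frac{\varepsilon^2}{2V}.$$

**Theorem 3 (finite networks).** Fix $N\ge2$ servers with $a$ bits each. Suppose a peer protocol keeps $B$ uniform bits decodable at every time, with error probability at most $P_e$. Let $\gamma=\liminf_{T\to\infty}\mathbb E[\text{traffic in }[0,T]]/(NT)$ be its mean traffic per failure. Then
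$$(1-P_e)B\le 1+\sum_{j=1}^{N-1}\min\Big(a,\frac{j\gamma}{N-1}\Big).$$

Theorem 3 is sharp. Suppose $a$ and $\gamma/(N-1)$ are whole numbers of symbols of a large enough field. Then the regenerating codes of [4, 5] with $(n,k,d)=(N,N-1,N-1)$ keep exactly the displayed sum forever, without error.

Three consequences are worth recording.

1. When $\alpha\ge\rho$, the peer capacity is $\rho/2$. So the two-copy threshold $\lambda=2\mu\beta$ of [1, 2] cannot be improved by any code or policy. When $\lambda>2\mu\beta$, coding of long files gives exponential durability, even with whole-server failures and per-server upload limits.
2. The central capacity equals $\int_0^1\min(\alpha,\rho x/(1-x))\,dx$, so it always exceeds the regenerating bound. At $\beta=\alpha/2$, the critical bandwidth is about $0.398\,\alpha$ for central repair and $\alpha$ for peer repair.
3. If a fraction $\delta$ of the files may be lost, as in [1], Theorems 1 and 2 hold with $\beta$ replaced by $(1-\delta)\beta$. For the constructions, discard that fraction at the start. For the converses, the count in Lemma 4 below grows by a factor of at most $2^{\beta N+\delta B}$.

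## 3. The converse to capacity

### 3.1 A cut determined by future failures

Fix a window $I=(s,t]$. A *survivor* is a server that does not fail in $I$. A bit sent at time $y\in I$ is *charged* if its sender fails in $(y,t]$ and, in the peer model, its receiver does not fail in $(y,t]$.

In the central model, a bit read at time $y$ is *fresh* if its sender has not failed in $(s,y]$ and it is among the first $\alpha L$ bits read from that sender in $I$. Define
$$K(I)=\alpha L\cdot\#\{\text{survivors}\}+\begin{cases}\#\{\text{charged bits}\}&\text{(peer)},\\ \#\{\text{charged fresh bits}\}&\text{(central)}.\end{cases}$$

The central case of the next lemma is a variant of Luby's compression lemma [8].

**Lemma 4.** For any decoding time $T\ge t$ and any $k\ge0$,
$$\mathbb P\big(\hat X=X,\ K(I)\le B-k\big)\le 2^{w+N+1-k}.$$

*Proof.* Fix $\omega$. We show that the state at time $t$ is a function of a string of at most $K(I)+w+N$ bits.

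In the peer model, record the survivors' memories at time $s$ and the charged bits. By induction over the operations, these determine the memory at time $y$ of every server that does not fail in $(y,t]$. Indeed, such a server is a survivor or was reset at its last failure. Each message it has received since then is either charged or comes from another such server. At $y=t$ this covers all servers.

In the central model, let $J$ be the set of servers that survive or supply $\alpha L$ fresh bits. Record $J$, the memories at time $s$ of the repairer and of the servers in $J$, and the fresh bits of the other servers in time order. These suffice to simulate the repairer throughout $I$. The memory of a server outside $J$ is known from its first failure onward.

So $\hat X$ is a function of $\omega$ and the string. Hence fewer than $2^{B-k+w+N+1}$ values of $X$ lie in the event. ∎

### 3.2 Proof of Theorem 1(b)

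Let $\mathcal F_y$ be generated by $X$, the seed and the failures up to time $y$. Later failures are independent of $\mathcal F_y$. So, whatever the protocol, a bit sent $x$ time units before the end of a window is charged with conditional probability
$$\psi(x)=1-e^{-x}\quad\text{(central)},\qquad \psi(x)=e^{-x}(1-e^{-x})\quad\text{(peer)}.$$
With $\Psi(\theta)=\int_0^\theta\psi$, elementary minimization gives
$$C=\inf_{\theta>0}\big[\alpha e^{-\theta}+\rho\Psi(\theta)\big].\tag{2}$$
The optimum is at $e^\theta=1+\alpha/\rho$ in the central model and at $1-e^{-\theta}\to u$ in the peer model.

Choose $\theta,\beta_1,\beta_2$ with $\alpha e^{-\theta}+\rho\Psi(\theta)<\beta_1<\beta_2<\beta$. Choose $\eta>0$ with $\beta_2(1-3\eta)\ge\beta_1+\eta$, and put $M=\theta(\rho+1)/\eta$. By enlarging $A$ we may assume $T\ge\max(1,\theta/\eta)$.

For $0\le t\le T-\theta$, consider only the first $\lfloor MNL\rfloor$ bits sent in $I_t=(t,t+\theta]$. Put
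$$Y_t=\frac{\alpha L\,\#\{\text{survivors}\}+\#\{\text{charged bits among these}\}}{NL},\qquad \bar Y_t=\alpha e^{-\theta}+\frac1{NL}\sum\psi(t+\theta-y).$$
The sum runs over the same bits, and $y$ is the sending time.

The difference $Y_t-\bar Y_t$ is bounded by $\alpha+M$, is $\mathcal F_{t+\theta}$-measurable, and has mean zero given $\mathcal F_t$. Therefore
$$\mathbb E\Big(\int_0^{T-\theta}(Y_t-\bar Y_t)\,dt\Big)^2\le2\theta T(\alpha+M)^2.\tag{3}$$

Suppose that $\hat X=X$ and the traffic bound in (b) holds. For large $N$ we then have three facts.

* $\int\bar Y_t\,dt\le\alpha e^{-\theta}T+\Psi(\theta)(\rho T+1/N)\le\beta_1T$.
* The set of $t$ for which $I_t$ carries more than $MNL$ bits has measure at most $\eta T$.
* Outside an event of probability $2^{-N}$, the set of $t$ with $K(I_t)\le\beta_2NL$ has measure at most $\eta T$. This follows from Lemma 4, Fubini's theorem and Markov's inequality.

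For all remaining $t$ we have $Y_t\ge\beta_2$. Hence $\int(Y_t-\bar Y_t)\,dt\ge\eta T$. By (3), this has probability $O(1/T)$. ∎

### 3.3 Proof of Theorem 3

Fix $m\in\{1,\dots,N\}$. Given $t$, let $\sigma$ be the latest time such that $m$ distinct servers fail in $[\sigma,t]$. Apply the peer argument of Lemma 4, starting immediately after the failure at $\sigma$. The server that fails at $\sigma$ is empty at that moment. So, given $\omega$, the state at $t$ is determined by
$$K_t=(N-m)a+\#\{\text{charged bits}\}$$
bits. If $\sigma$ does not exist, put $K_t=Na$. The set of such $t$ has finite expected measure. Since $K_t$ depends only on $\omega$, Fano's inequality gives $(1-P_e)B-1\le\mathbb EK_t$.

A bit sent at time $y$ contributes to $K_t$ only if the set of servers failing in $(y,t]$ has some size $r\le m-1$, contains the sender, and omits the receiver. As $t$ increases, this set has size $r$ for a mean time $1/(N-r)$. Independently of that duration, it is a uniform $r$-subset. So the expected measure of the times $t$ to which the bit contributes is at most
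$$\sum_{r=1}^{m-1}\frac1{N-r}\cdot\frac{r(N-r)}{N(N-1)}=\frac{m(m-1)}{2N(N-1)}.$$

Average over $t\in[0,T]$ and let $T\to\infty$ along a sequence attaining $\gamma$. This gives
$$(1-P_e)B-1\le(N-m)a+\sum_{j=1}^{m-1}\frac{j\gamma}{N-1}.$$
Minimizing over $m$ proves the theorem. ∎

## 4. An explicit protocol attaining the central capacity

We prove Theorem 1(a) for central repair. Lazy repair of long codes comes from [10], and the aim of leaving no memory idle comes from [9]. We achieve that aim by passing empty servers between groups with staggered repair times.

Let $\theta=\ln(1+\alpha/\rho)$. Fix an integer $m$ and a small $\eta>0$, and put
$$h=\frac\theta m,\qquad n=\Big\lfloor(1-\eta)N\frac{1-e^{-h}}{1-e^{-\theta}}\Big\rfloor,\qquad k=\big\lfloor(1-\eta)ne^{-\theta-h}\big\rfloor .$$

**Layout.** The servers form $m$ groups and a pool. A server that fails joins the pool. Use symbols of $b=\lceil\log_2N\rceil$ bits. Each group stores $\lfloor\alpha L/b\rfloor$ codewords of an $[n,k]$ Reed–Solomon code. Each member is assigned its own code position and holds that symbol of every codeword. Initially group $j\in\{0,\dots,m-1\}$ has $\lfloor ne^{-(m-j)h}\rfloor$ members.

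**Repair.** In the slot $(jh,(j+1)h]$ the repairer serves group $j\bmod m$. It first restores the group to $n$ members from the pool, giving them the vacant positions. It then goes through the codewords at a constant pace. For each one it reads $k$ symbols from old members and writes the symbols of the new members.

**Resources.** The protocol needs $O(N\log N)$ bits of repairer memory, and fills each server at most once between failures. It reads at most $kb\le L$ bits at a time, at rate at most
$$\frac{k\alpha L}h\le\frac{\alpha NL}{e^\theta-1}=\rho NL .$$
So (1) holds.

**Reliability.** The protocol can break down in only two ways.

* The pool is too small. But the total membership required at the start of a slot has mean at most $n\sum_{i=0}^{m-1}e^{-ih}\le(1-\eta)N$.
* Fewer than $k$ members of a group survive from one restoration (or from time 0) to the end of its next slot. But the mean number is at least $ne^{-\theta-h}-1$.

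Both events require one of at most $m$ binomial variables to deviate from its mean by order $N$. So the first breakdown occurs in any given slot with probability at most $e^{-2cN}$, for some $c>0$ and all large $N$. The data therefore survives until $e^{cN}$ with probability tending to 1.

The stored data, divided by $NL$, tends to
$$\lim_N\frac{\alpha mk}N=(1-\eta)^2\rho\,m(1-e^{-h})e^{-h}.$$
This approaches $\rho\theta=C$ as $m\to\infty$ and $\eta\to0$. ∎

## 5. Upper bounds on durability

In Sections 5 and 6 we take $\beta=C-\varepsilon$ and fix $\eta\in(0,1)$. We take $\varepsilon$ small, and then $N$ large. Amounts of data are measured in units of $L$ bits. In the central model we rescale this unit so that $\alpha=1$. Then
$$\theta=\ln(1+1/\rho),\qquad C=\rho\theta,\qquad V=\tfrac12\rho(1-e^{-\theta})^2 .$$

**Lemma 5.** Fix a bounded time block and finitely many windows inside it. Let $Q$ be a law under which the servers' failure processes on the block are i.i.d., each with a fixed law of relative entropy $H<\infty$ with respect to the true one. Let $\beta_1<\beta$. Suppose that, for all large $N$, every protocol satisfying (1) and every history before the block (including $X$ and the seed), one of the windows has $\mathbb E_QK\le\beta_1N$. Then
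$$\limsup_N N^{-1}\ln T_N(\beta)\le H .$$

*Proof.* Take $\beta_2\in(\beta_1,\beta)$ and $H'>H$. By Markov's inequality, some window has $K\le\beta_2N$ with $Q$-probability at least $c=1-\beta_1/\beta_2$. By the law of large numbers, $dQ/d\mathbb P\le e^{NH'}$ with $Q$-probability tending to 1. So the true conditional probability of such a window is at least $\frac c2e^{-NH'}$.

Among $\lceil Ne^{NH'}\rceil$ consecutive blocks, such a window therefore occurs with probability tending to 1. By Lemma 4 and a union bound, the probability that one occurs and a later decoding succeeds is at most $e^{O(N)}2^{-(\beta-\beta_2-o(1))NL}\to0$. ∎

We use two more facts.

* Changing a failure intensity from 1 to $f$ costs relative entropy $\mathbb E_Q\int\ell(f)\,dy$, where $\ell(f)=f\ln f-f+1$.
* Let $g$ be unimodal with values in $[0,1]$. Applying (1) to its level sets shows that the traffic weighted by $g$ is at most $\rho N\int g+1$.

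### 5.1 Peer repair

Put $\zeta=(1+\eta)\rho\varepsilon/V$ and $f(v)=1/(1-\zeta v(1-v))$. Let $v(x)$ solve $v'=(1-v)f(v)$ with $v(0)=0$. Let $t$ be the time at which $v$ reaches $u_0=\min(u,1-\varepsilon^2)$.

Under $Q$, each server fails at rate $f(v(x))$ at time $t-x$. It then fails during the last $x$ units of $(0,t]$ with probability $v(x)$. For this window,
$$\begin{aligned}\frac{\mathbb E_QK}N&\le\alpha(1-u_0)+\rho\int_0^tv(1-v)\,dx+\frac1N\\&=\alpha(1-u_0)+\rho\int_0^{u_0}v\big(1-\zeta v(1-v)\big)\,dv+\frac1N\\&=\beta-\eta\varepsilon+O(\varepsilon^2)+\frac1N .\end{aligned}$$
The relative entropy per server is
$$H=\int_0^{u_0}\frac{\ell(f(v))}{f(v)(1-v)}\,dv=(1+O(\varepsilon))\frac{\zeta^2}2\int_0^{u_0}v^2(1-v)\,dv=(1+O(\varepsilon))(1+\eta)^2\frac{\varepsilon^2}{2V}.$$
Apply Lemma 5, and let $\varepsilon\to0$ and then $\eta\to0$. This gives the upper bound in Theorem 2.

### 5.2 Central repair

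We show that a repairer working near capacity can hardly read a server before its age reaches the next multiple of $\theta$. We raise the failure rate of each server until that moment.

Fix integers $m,J\ge2$ and let $h=\theta/m$. Implied constants may depend on $m$ and $J$. The block is $(-J\theta,\theta]$. The windows are $(t,t+\theta]$ with $t\in h\mathbb Z\cap[-J\theta,0]$.

Suppose the last failure of server $i$ before time 0 lies in $(b_i,b_i+h]$, with $b_i\in h\mathbb Z\cap[-J\theta,0)$. Let $d_i\in[0,\theta)$ be congruent to $b_i$ modulo $\theta$. If there is no such failure, put $d_i=0$. Set
$$V'=e^{-2\theta}\,\mathbb E(e^{d_i}-1),\qquad\zeta=(1+\eta)\varepsilon/V'.$$
As $m,J\to\infty$, the law of $d_i$ tends to the density $\sum_{j\ge1}e^{-(j\theta-d)}=\rho e^d$ on $[0,\theta)$. Hence $V'\to V$.

Under $Q$, server $i$ fails at rate $1+\zeta e^{y-\theta}$ at times $y\in(0,d_i]$, until its first failure after time 0. All other rates are 1. Then
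$$H=\frac{\zeta^2}2\,\mathbb E\int_0^{d_i}e^{-y}e^{2(y-\theta)}\,dy+O(\varepsilon^3)=(1+\eta)^2\frac{\varepsilon^2}{2V'}+O(\varepsilon^3).$$

We verify the hypothesis of Lemma 5 with $\beta_1=\beta-\eta\varepsilon/2$. We may assume that every window has $\mathbb E_QK\ge(C-2\varepsilon)N$, since otherwise there is nothing to prove.

**Step 1: every window is read efficiently.** Fix a window $(t,t+\theta]$. Let $\Phi(x)$ be the fresh amount read by time $t+x$. Let $U(x)$ be the sum, over servers that have not failed in $(t,t+x]$, of one minus the fresh amount read from them by that time. Let $W$ be the non-fresh amount read in the window. Note that $K=\Phi(\theta)+U(\theta)$.

The sum $\Phi+U$ starts at $N$ and is unchanged by reads. At a failure it loses that server's share of $U$. All failure rates are at least 1, so $G(x)=\mathbb E_Q[\Phi(x)+U(x)]$ satisfies $G'\le-G+\mathbb E_Q\Phi$ almost everywhere.

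Put $S(x)=\rho Nx+1-\mathbb E_Q\Phi(x)$, which is nonnegative by (1). Integrating the differential inequality gives
$$\mathbb E_QK\le Ne^{-\theta}+\int_0^\theta e^{x-\theta}\,\mathbb E_Q\Phi(x)\,dx\le CN+1-\int_0^\theta e^{x-\theta}S(x)\,dx .$$
Thus $\int_0^\theta S=O(\varepsilon N)$. Since $\Phi$ is nondecreasing, $S(x)\ge S(\theta)-\rho N(\theta-x)$. Integrating this over $[\theta-\sqrt\varepsilon,\theta]$ gives $S(\theta)=O(\sqrt\varepsilon N)$.

By (1), $\mathbb E_QW\le S(\theta)$. Since $C=\rho\theta$, also $\mathbb E_QU(\theta)=\mathbb E_QK-\mathbb E_Q\Phi(\theta)\le S(\theta)$. Hence
$$\mathbb E_Q[W+U(\theta)]=O(\sqrt\varepsilon N).\tag{4}$$

**Step 2: few reads are early.** Let $r_i$ be the amount read from server $i$ in $(0,d_i]$ before its first failure after time 0. Suppose $d_i>0$ and write $d_i=b_i+j\theta$. Consider the reads from $i$ during the lifetime that contains time 0.

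Split $(b_i,d_i]$ into $j$ windows. None of these reads is fresh in the first window, and at most one unit is fresh in each of the others. So the amount read up to time $d_i$ is at most $j-1$, plus the contributions of $i$ to $W$ in these windows.

Since $b_i+h\le-(j-1)\theta$, server $i$ survives each of the $j-1$ windows that partition $(-(j-1)\theta,0]$. So the amount read up to time 0 is at least $j-1$, minus the contributions of $i$ to $U(\theta)$ in those windows.

Subtract the two bounds and sum over $i$. There are boundedly many windows, so (4) gives $\mathbb E_Q\sum_ir_i=O(\sqrt\varepsilon N)$.

**Step 3: the window $(0,\theta]$.** The expected number of survivors is
$$N\,\mathbb E\exp\big(-\theta-\zeta e^{-\theta}(e^{d_i}-1)\big)=N\big(e^{-\theta}-\zeta V'+O(\varepsilon^2)\big).$$
A fresh bit read from $i$ at time $y$ is charged with conditional probability at most $\psi(\theta-y)+\zeta\mathbf 1_{\{y\le d_i\}}$. By (2) and Step 2,
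$$\mathbb E_QK\le N\big(C-\zeta V'+O(\varepsilon^{3/2})\big)+1\le\beta_1N .$$

Lemma 5 now applies. Let $\varepsilon\to0$, and then $\eta\to0$ and $m,J\to\infty$. This gives the upper bound in Theorem 2.

## 6. Lower bounds on durability

We use random linear network coding [11] with symbols of $q=\lfloor\sqrt L\rfloor$ bits. Consider a finite acyclic multigraph with $n_E$ edges, each carrying one symbol, whose source holds $n_S$ symbols. Each edge carries an independent uniformly random linear combination of the symbols available at its tail. If every source–sink cut has at least $n_S$ edges, the sink can decode with probability at least $1-n_Sn_E2^{-q}$. Indeed, by Menger's theorem some $n_S\times n_S$ minor of the transfer matrix is a nonzero polynomial in the coefficients. Its degree is at most $n_Sn_E$, so the Schwartz–Zippel lemma applies.

Below, the graph is determined by the failures, and the coefficients are drawn independently from the seed. Over a horizon $e^{O(N)}$ we have $n_Sn_E\le e^{O(N)}L^{O(1)}=o(2^q)$. So it suffices to show that, with probability tending to 1, every cut is at least as large as the data.

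### 6.1 Central repair

**Protocol.** Let $a=\lfloor L/q\rfloor$, and divide time into slots of length $\tau=1/(\rho N)$. A server is *refreshed* when it fails or is selected. At the start of each slot, the repairer selects the least recently refreshed server, breaking ties by index.

The slot contains $a$ equally spaced steps. At each step the repairer reads one random combination from the selected server and passes it to all the others. Every server then replaces its $a$ stored symbols by random combinations of what it has. Constraint (1) holds.

**Graph.** Each step has a column of $N$ server vertices. Consecutive vertices of a server are joined by $a$ edges, unless the server fails in between. Within a column, the selected vertex has one edge to a relay vertex, which has one edge to each other server vertex. The source and the sink serve as the first and last columns.

**Cuts.** Given a cut, take the last column whose server vertices all lie on the source side. Number its slot 0, using the first slot if that column is the source. Let $U_j$ be the number of servers not refreshed during slots $0,\dots,j-1$. Put $k=\lceil(\beta+2\varepsilon^2)N\rceil$.

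If $U_k\ge1$, the servers selected in slots $1,\dots,k$ are distinct, and none fails between the start of slot 0 and its selection. (Continue the schedule beyond the decoding time if necessary.)

Each of them that also survives its own slot contributes at least $a$ edges to the cut. Either its chain of storage edges crosses the cut, or it stays on the source side through all $a$ of its reads. In the second case each read contributes an edge, because every later column contains a sink-side vertex. Different servers contribute different edges.

The probability that more than $\varepsilon^2N$ of the $k$ selected servers fail in their own slot is at most $2^k\tau^{\varepsilon^2N}$, which is superexponentially small. Apart from this event, $U_k\ge1$ implies that the cut has at least $(\beta+\varepsilon^2)Na$ edges. This exceeds the number of data symbols.

**The probability that $U_k=0$.** We have $U_0=N$. Given the past, $U_{j+1}$ is binomial with parameters $(U_j-1)^+$ and $e^{-\tau}$. For $\zeta\in(0,1)$ put $\zeta_j=\zeta e^{-(k-j)\tau}$. Then
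$$\mathbb E\big[(1-\zeta_{j+1})^{U_{j+1}}\mid U_j\big]\le(1-\zeta_j)^{U_j-1},$$
and therefore
$$\mathbb P(U_k=0)\le(1-\zeta_0)^N\prod_{j<k}(1-\zeta_j)^{-1}.$$
Let $t=\lim k\tau=\theta-\varepsilon/\rho+O(\varepsilon^2)$ and take $\zeta=\varepsilon/V$. Then
$$\begin{aligned}\limsup_N\frac1N\ln\mathbb P(U_k=0)&\le\ln(1-\zeta e^{-t})-\rho\int_0^t\ln(1-\zeta e^{-x})\,dx\\&=-\zeta\big[(1+\rho)e^{-t}-\rho\big]+\frac{\zeta^2}2\Big[\frac\rho2(1-e^{-2t})-e^{-2t}\Big]+O(\varepsilon^3)\\&=-\zeta\varepsilon+\frac{\zeta^2V}2+O(\varepsilon^3)=-\frac{\varepsilon^2}{2V}+O(\varepsilon^3).\end{aligned}$$
A union bound over the $O(NT)$ choices of slot 0 gives the lower bound in Theorem 2.

### 6.2 Peer repair

Put $H=(1-\eta)\varepsilon^2/(2V)$ and $\xi=\varepsilon^{1/3}$. Implied constants depend only on $\alpha$ and $\rho$. We show that $p_N(e^{NH'})\to1$ for every $H'<H$.

**Protocol.** Divide time into rounds $1,2,\dots$ of length $\varepsilon^2$. Let $D_n$ be the set of servers that fail in round $n$. These sets are independent, and each contains each server independently with probability $p=1-e^{-\varepsilon^2}$. Extend the sequence to $n\le0$ by simulated independent copies. Put
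$$\phi_n=|D_n|/N,\qquad g_n=(1-p/\phi_n)^+,$$
with $g_n=0$ if $\phi_n=0$. Initially, fill the servers outside $D_0$ with random combinations of the data.

*Step $n$* takes place during round $n+1$. The servers in $D_n$ clear their memories. Each server outside $D_n$ sends $(1-g_n)\rho/N$ units of random combinations to each server in $D_n$, at an even pace, and stops if it fails. Each receiver accumulates $\alpha$ units of random combinations of what it receives. By linearity this needs no extra memory.

A server sends at most $\rho\phi_n(1-g_n)\le\rho p\le\rho\varepsilon^2$ units per round, in symbols of $q\le L/N$ bits. So the per-server constraint holds.

**Graph.** A *life born at $n$* is a pair $(i,n)$ with $i\in D_n\setminus D_{n+1}$. It is a *helper* at step $k>n$ if $i\notin D_{n+1}\cup\dots\cup D_{k+1}$. There is one helper at step $k$ for each server outside $D_k\cup D_{k+1}$.

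Each life that has not ended by time 0 has an input and an output vertex, joined with capacity $\alpha$. Messages join outputs to inputs. For lives born at $n<0$, the input is the source. We decode at the end of a round, and join the outputs of that round's helpers to the sink with capacity larger than the data. Messages from servers that fail in mid-round only add edges, so we ignore them when bounding cuts.

**A good event.** Let $R_0=\lceil2\varepsilon^{-4}\rceil$ and $R=R_0\lceil\varepsilon^{-2}\rceil$. For every $k$ from $-R_0$ to the last round, we require the following.

* (G1) $\sum_{n=k-R}^{k}\mathrm{KL}(\phi_n\|p)\le H$, where $\mathrm{KL}$ is binary relative entropy.
* (G2) $\sum_{n=k-R}^{k}|y_n-p(1-p)^{k-n}|\le\sqrt{2H}$. Here $y_n$ is the fraction of servers whose last failure up to round $k$ is in round $n$.
* (G3) In any $R_0$ consecutive rounds between $k-R$ and $k+R_0$, at most $\varepsilon^2N$ servers avoid failure.

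By the method of types and Pinsker's inequality [12], (G1) and (G2) each fail with probability at most $(N+1)^{R+2}e^{-NH}$. For one stretch of $R_0$ rounds, (G3) fails with probability at most $2^Ne^{-R_0\varepsilon^4N}\le e^{-N}$. Since $R$ does not depend on $N$, all these conditions hold up to time $e^{NH'}$ with probability tending to 1. Assume that they do.

We have $\mathrm{KL}(\phi\|p)\ge p\,\ell(\phi/p)$, and $\ell(f)\ge(f-1)^2/(2f)$ for $f\ge1$. So (G1) gives
$$\phi_n=O(\varepsilon^2),\qquad\sum_{n=k-R}^k\phi_ng_n^2\le2H.\tag{5}$$
In particular $1-g_n$ is bounded away from 0. Rounding capacities down to whole symbols therefore costs only a factor $1-O(Nq/L)=1-o(1)$.

**Step 1: the cost of a cut.** Fix a cut that does not cross a sink edge. Let $\mathcal S$ be the set of lives whose output vertex is on the sink side. Define

* $Na_n$, the number of lives in $\mathcal S$ born at $n$;
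* $Ns_n$, the number of helpers at step $n$ that are in $\mathcal S$;
* $Nv_n$, the number of helpers at step $n$ that are not in $\mathcal S$.

Then
$$a_n\le\phi_n,\qquad s_{n+1}\le s_n+a_n\le1,\qquad 1-s_n-O(\varepsilon^2)\le v_n\le1-s_n .$$
Put $c(v)=\min(\alpha,\rho v)$. For a life in $\mathcal S$, the cut contains either its memory edge or all its messages from source-side helpers. So the capacity of the cut, divided by $N$, is at least
$$\Gamma=\sum_na_n\,c\big((1-g_n)v_n\big).$$
We must bound $\Gamma$ below by a constant larger than $\beta$, so we may assume $\Gamma<C$.

Let $k$ be the first step with $s_k\ge1-\xi^2$. It exists because $\mathcal S$ contains the final helpers. Also $k>-R_0$ by (G3), because no life in $\mathcal S$ ends before time 0. From now on, sums run over $k-R\le n<k$. In this range $v_n\ge\xi^2/2$.

Let $\sigma=\min_{k-R\le n\le k}s_n$. The intervals $[s_n,s_n+a_n)$ cover $[\sigma,s_k)$. Their excess length is
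$$z=\sum a_n-(s_k-\sigma)\ge0 .$$
By (G3), each of the $\lceil\varepsilon^{-2}\rceil$ stretches of $R_0$ steps contributes at least $\sigma-\varepsilon^2$ to $\sum a_n$. Since $\sum a_n\le1+z$, it follows that $\sigma\le\varepsilon^2(2+z)$.

Assign each point $y\in[\sigma,s_k)$ to one interval that covers it. On the $n$th interval, $v_n=1-y+O(\varepsilon^2)$. On the excess length we use $c(v_n)\ge\rho\xi^2/2$. This gives
$$\begin{aligned}\sum a_nc(v_n)&\ge\int_\sigma^{s_k}c(1-y)\,dy-O(\varepsilon^2)+\frac{\rho\xi^2z}2\\&\ge C-O(\varepsilon^{4/3})+\frac{\rho\xi^2z}4 .\end{aligned}\tag{6}$$

Define the loss
$$\Delta=\sum a_n\big[c(v_n)-c((1-g_n)v_n)\big],$$
so that $\Gamma\ge\sum a_nc(v_n)-\Delta$. By (5) and the Cauchy–Schwarz inequality,
$$\Delta\le\rho\sum a_ng_n\le\rho\sqrt{2H(1+z)}=O(\varepsilon)(1+z).$$
Since $\Gamma<C$, inequality (6) forces $z=O(\xi)$.

**Step 2: the shape of a cheap cut.** Let $Na_n'$ count the lives in $\mathcal S$ born at $n$ that are helpers at step $k$. Then $a_n'\le\min(a_n,y_n)$, and (G3) gives $\sum a_n'\ge1-\xi^2-\varepsilon^2$. Also $\sum a_n\le1+z$ and $\sum y_n\le1$. With $\pi_n=(1-p)^{k-n}$, condition (G2) now yields
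$$\sum|a_n-p\pi_n|+\sum|a_n'-p\pi_n|=O(\xi).$$
Consequently
$$1-v_n\ge s_n\ge\sum_{k-R\le j<n}a_j'\ge\pi_n-O(\xi).$$

Separating the cases $a_n\le p$ and $a_n>p$ shows that
$$a_n\min(1,a_n/p)\le a_n\pi_n+|a_n-p\pi_n|.$$
Combine these bounds, and use the covering from Step 1 with $z=O(\xi)$. This gives
$$\begin{aligned}\sum_{v_n\le u+\xi}a_n\min(1,a_n/p)\,v_n^2&\le\sum_{v_n\le u+\xi}a_n(1-v_n)v_n^2+O(\xi)\\&\le\int_0^uv^2(1-v)\,dv+O(\xi)=\frac V{\rho^2}+O(\xi).\end{aligned}\tag{7}$$

**Step 3: the sharp bound on $\Delta$.** If $v_n>u+\xi$, then $u=\alpha/\rho$, and the bracket in $\Delta$ is at most $\rho(g_n-\xi)^+\le\rho g_n^2/\xi$. By (5), these terms contribute $O(\varepsilon^{5/3})$ in total.

For the other terms the bracket is at most $\rho v_ng_n$. Whenever $g_n>0$ we have $\phi_n\ge\max(p,a_n)$, and so $a_n^2/\phi_n\le a_n\min(1,a_n/p)$. By the Cauchy–Schwarz inequality, (5) and (7),
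$$\Delta\le\rho\sqrt{2H}\,\Big(\frac V{\rho^2}+O(\xi)\Big)^{1/2}+O(\varepsilon^{5/3})=\varepsilon\sqrt{1-\eta}+O(\varepsilon^{4/3}).$$

Together with (6), this gives
$$\Gamma\ge C-\varepsilon\sqrt{1-\eta}-O(\varepsilon^{4/3})>\beta$$
for small $\varepsilon$, uniformly over cuts. Hence $p_N(e^{NH'})\to1$ for every $H'<H$.

Letting $\eta\to0$ completes the proof of Theorem 2. Monotonicity in $\beta$ gives Theorem 1(a) for peer repair. ∎

## 7. Scope

The constructions need long, divisible files. This is the regime of [4, 8, 9], whereas [1, 3] keep boundedly many indivisible files per server. As in [3], the peer protocol limits each server's upload rate but not its download rate.

The protocol of Section 6.1 updates every server after every read. It is used only for the sharp constant $V$; the central capacity is attained without such updates in Section 4.

The exact durability exponent far below capacity, and the behavior at $\beta=C$, remain open.
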